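\documentclass{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{CC}}
\newcommand{\uak}{\mathcal{U}_A(k)}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ex}{\mathbb{E}}

\title{Expansion of Kac--Moody--Steinberg complexes\\ by counting roots of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grave de Peralta and Valentiner-Branth proved that coset complexes over suitable finite quotients of Kac--Moody--Steinberg groups are spectral high-dimensional expanders of bounded degree. We give a short proof of their theorem, with the same constants and over every finite field, that uses neither buildings nor the spectra of generalized polygons. The bound $\sqrt{m/q}$ for the links comes from the fact that a polynomial of degree $m$ has at most $m$ roots. In type $G_2$, where the group to which one would apply Fourier analysis is not abelian, an $\SL_2$-symmetry removes the obstruction.
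\end{abstract}

\section{Introduction}

A simplicial complex is a spectral high-dimensional expander if the graphs underlying the complex and its links are all good expanders; see \cite{Lub} for a survey. Families of bounded degree are hard to come by. The first ones were Ramanujan complexes \cite{LSV}. Kaufman and Oppenheim \cite{KO} later obtained examples as coset complexes of elementary matrix groups, and Harsha and Saptharishi \cite{HS} simplified their analysis. O'Donnell and Pratt \cite{OP} extended the construction to Chevalley groups. They bounded the eigenvalues of the links using characters of abelian groups, and had to leave out type $G_2$, where the relevant group is not abelian.

Grave de Peralta and Valentiner-Branth \cite{GV} found a general framework that includes $G_2$. It is based on the Kac--Moody--Steinberg (KMS) group $\uak$ of a generalized Cartan matrix $A=(A_{ij})_{i,j\in I}$ over a finite field $k$. This group is an amalgam of finite \emph{local groups} $U_J$, one for each spherical subset $J\subseteq I$ (see Section~\ref{sec:kms}). The purpose of this note is to give a simpler proof of their main result.

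\begin{maintheorem}[{\cite[Theorem 4.3]{GV}}]\label{thm:A}
Let $d\geq 2$, and let $A$ be a generalized Cartan matrix of rank $d+1$ that is $d$-spherical and purely $d$-spherical; that is, the spherical subsets of $I$ are exactly the proper ones. Let $k$ be a field with $q$ elements, and put
\[
\gamma=\sqrt{m_A/q},\qquad\text{where } m_A=\max_{i\neq j}A_{ij}A_{ji}\in\{1,2,3\}
\]
is the largest multiplicity of an edge in the Dynkin diagram. Let $\phi\colon\uak\to G$ be a homomorphism onto a finite group such that, for all $J,K\subsetneq I$,
\begin{enumerate}[label=(\alph*),nosep]
\item $\phi$ is injective on $U_J$;
\item $\phi(U_J)\cap\phi(U_K)=\phi(U_J\cap U_K)$.
\end{enumerate}
Put $H_i=\phi(U_{I\setminus\{i\}})$. Then $X=\CC(G;(H_i)_{i\in I})$ is a pure $d$-dimensional simplicial complex with the following properties.
\begin{enumerate}[nosep]
\item The links of all faces of dimension at most $d-2$, including $X$ itself, are connected.
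\item Each vertex lies in at most $\Delta$ maximal faces, where $\Delta$ depends only on $A$ and $q$.
\item The link of each $(d-2)$-dimensional face satisfies $\lambda_2\leq\gamma$.
\item The action of $G$ on the maximal faces is sharply transitive.
\end{enumerate}
If $\gamma\leq 1/d$, then $X$ is a $\frac{\gamma}{1-(d-1)\gamma}$-spectral high-dimensional expander.
\end{maintheorem}

Two steps carry the weight of the theorem: the identity $U_J\cap U_K=U_{J\cap K}$, and the eigenvalue bound~(3). In \cite{GV}, the identity is derived from the action of the Kac--Moody group on its twin building. The bound is obtained by embedding the links into spherical buildings of rank two, whose spectra are quoted from Garland \cite{Gar}.

Here the identity follows by killing generators. For the bound, we add one projection to the two-step random walk on a link. The resulting operator commutes with an action of $\SL_2(k)$, which moves every eigenvalue into the part of the function space where Fourier analysis applies. There the eigenvalue is at most the number of roots of a polynomial, counted with multiplicity. The only facts we import are the textbook properties of root subgroups stated in Section~\ref{sec:roots}. The standing assumption $q\geq4$ of \cite{GV} is not needed.

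Section~\ref{sec:prelim} fixes the terminology and recalls the trickling down theorem with its proof. Section~\ref{sec:kms} deals with root subgroups and KMS groups, and Section~\ref{sec:main} proves Theorem~\ref{thm:A}. Section~\ref{sec:comparison} relates the ingredients to earlier work.

\section{Preliminaries}\label{sec:prelim}

\subsection{High-dimensional spectral expanders}

Let $Y$ be a finite pure simplicial complex of dimension at least $1$. Weight each edge by the number of maximal faces containing it, and let $\lambda_2(Y)$ be the second largest eigenvalue, counted with multiplicity, of the associated random walk. Thus $\lambda_2(Y)<1$ if and only if $Y$ is connected. A stationary step $(u,w)$ of the walk is a uniformly random ordered pair of distinct vertices in a uniformly random maximal face, and
\begin{equation}\label{eq:rayleigh}
\Ex[f(u)f(w)]\leq\lambda_2(Y)\,\Ex[f(u)^2]\qquad\text{for all real $f$ with }\Ex[f(u)]=0 .
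\end{equation}
The \emph{link} of a face $\sigma$ consists of the sets $\tau\setminus\sigma$ for the faces $\tau\supseteq\sigma$. The whole complex is the link of the empty face. A complex is a \emph{$\lambda$-spectral high-dimensional expander} if all its links of dimension at least $1$ satisfy $\lambda_2\leq\lambda$.

The following is Oppenheim's trickling down theorem. We include the standard proof.

\begin{theorem}[\cite{Opp}]\label{thm:trickle}
Let $X$ be a finite pure $d$-dimensional complex whose links of dimension at least $1$ are connected. Suppose that its one-dimensional links satisfy $\lambda_2\leq\gamma$, where $0<\gamma\leq 1/d$. Then $X$ is a $\frac{\gamma}{1-(d-1)\gamma}$-spectral high-dimensional expander.
\end{theorem}

\begin{proof}
We show by induction that links of dimension $r$ satisfy $\lambda_2\leq\gamma_r:=\gamma/(1-(r-1)\gamma)$. Let $Y$ be a link of dimension $r+1\geq2$, and let $f$ be a real eigenfunction for $\lambda=\lambda_2(Y)<1$ with $\Ex[f(u)^2]=1$. Pick distinct random vertices $u,v,w$ in a random maximal face of $Y$. Given $v$, the pair $(u,w)$ is a stationary step in the link of $v$, and $f(u)$ has mean $\lambda f(v)$. Applying \eqref{eq:rayleigh} in that link and averaging over $v$ gives
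\[
\lambda-\lambda^2=\Ex\big[(f(u)-\lambda f(v))(f(w)-\lambda f(v))\big]
\leq\gamma_r\,\Ex\big[(f(u)-\lambda f(v))^2\big]=\gamma_r(1-\lambda^2).
\]
Hence $\lambda\leq\gamma_r(1+\lambda)$. Since $\gamma_r\leq 1/2$, we get $\lambda\leq\gamma_r/(1-\gamma_r)=\gamma_{r+1}$.
\end{proof}

\subsection{Coset complexes}

Given subgroups $(H_i)_{i\in I}$ of a group $G$, the \emph{coset complex} $\CC(G;(H_i)_{i\in I})$ has vertex set $\bigsqcup_{i}G/H_i$. Its faces are the subsets of the sets
\[
c(g)=\{gH_i\mid i\in I\},\qquad g\in G .
\]
By construction it is pure of dimension $|I|-1$, and left multiplication by $G$ is transitive on its maximal faces.

\section{Kac--Moody--Steinberg groups}\label{sec:kms}

\subsection{Root subgroups}\label{sec:roots}

Let $\Phi$ be a finite reduced root system with positive roots $\Phi^+$. A Chevalley group of type $\Phi$ over $k$ is generated by root subgroups $U_\delta=\{x_\delta(s)\mid s\in k\}\cong(k,+)$ for $\delta\in\Phi$. We write $U(S)=\langle U_\delta\mid\delta\in S\rangle$ for $S\subseteq\Phi$. The following facts hold in every characteristic; see \cite[Chapter 3]{Ste} or \cite[Chapters 5--7]{Car}.

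\begin{enumerate}[label=(C\arabic*)]
\item If $\delta\neq-\varepsilon$, then $[U_\delta,U_\varepsilon]$ lies in the group generated by the root subgroups $U_{i\delta+j\varepsilon}$ with $i,j\geq1$.
\item Suppose that $S\subseteq\Phi^+$ contains every root $i\delta+j\varepsilon$ with $\delta,\varepsilon\in S$ and $i,j\geq1$. Then, for any fixed order on $S$, each element of $U(S)$ is uniquely a product $\prod_{\delta\in S}x_\delta(s_\delta)$.
\item For each root $\delta$ there is a homomorphism from $\SL_2(k)$ to the Chevalley group with
$\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)\mapsto x_\delta(s)$ and
$\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)\mapsto x_{-\delta}(s)$.
The images of diagonal matrices normalize each root subgroup. The image of $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ permutes the root subgroups according to the reflection in $\delta$.
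\end{enumerate}

Now let $\Phi$ be of type $A_2$, $B_2$ or $G_2$, and put $m=1,2,3$ respectively. Let $\alpha,\beta$ be the simple roots, with $\beta$ long. The positive roots are
\[
\alpha,\qquad \beta+r\alpha\quad(0\leq r\leq m),\qquad\text{and, if $m=3$,}\quad \zeta=3\alpha+2\beta .
\]
Write $y_r=x_{\beta+r\alpha}$. Put $Z=U_\zeta$ if $m=3$, and $Z=1$ otherwise. By (C1), $Z$ is central in $U(\Phi^+)$. Choose the signs in the Chevalley basis so that $[e_\alpha,e_{\beta+r\alpha}]=(r+1)e_{\beta+(r+1)\alpha}$ for $r<m$. Chevalley's commutator formula \cite[Theorem 5.2.2]{Car} then gives the following.

\begin{enumerate}[label=(C\arabic*),start=4]
\item For all $s,t\in k$ we have, modulo $Z$,
\[
x_\alpha(t)\,y_0(s)\,x_\alpha(-t)\equiv\prod_{r=0}^m y_r(t^rs),\qquad
x_\alpha(t)\,y_1(s)\,x_\alpha(-t)\equiv\prod_{r=1}^m y_r(rt^{r-1}s).
\]
If $m=3$, then also $y_0(s)\,y_3(t)\,y_0(-s)=y_3(t)\,x_\zeta(\pm st)$, with a fixed sign.
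\end{enumerate}

\subsection{Construction and properties}

Let $A$ be as in Theorem~\ref{thm:A}. For $J\subsetneq I$, the submatrix $A_J$ is the Cartan matrix of a finite root system $\Phi_J$. In the Kac--Moody group of type $A$ over $k$, the root subgroups indexed by $\Phi_J^+$ generate a group $V_J$. This is the unipotent group $U(\Phi_J^+)$ of a Chevalley group of type $A_J$, with the same root subgroups (see \cite[Chapter 7]{Mar}).

Let $U_j$ be the root subgroup of the $j$-th simple root. The \emph{local groups} are
\[
U_J=\langle U_j\mid j\in J\rangle\leq V_J,\qquad J\subsetneq I ,
\]
and the \emph{KMS group} $\uak$ is their direct limit along the inclusions. Each $U_J$ embeds in $\uak$, because it embeds compatibly in the Kac--Moody group, and we identify it with its image.

\begin{lemma}\label{lem:intersection}
In $\uak$ we have $U_J\cap U_K=U_{J\cap K}$ for all $J,K\subsetneq I$.
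\end{lemma}

\begin{proof}
Fix $J$. For each $K\subsetneq I$, (C1) and (C2) give $V_K=U(\Phi_K^+\setminus\Phi_J)\rtimes V_{J\cap K}$. The projection to $V_{J\cap K}$ fixes $U_j$ pointwise for $j\in K\cap J$, and kills $U_j$ for $j\in K\setminus J$. So it restricts to a homomorphism $U_K\to U_{J\cap K}$. These homomorphisms agree on generators as $K$ varies, and therefore define an endomorphism $\rho$ of $\uak$. It fixes $U_J$ pointwise and maps $U_K$ into $U_{J\cap K}$. Thus $g\in U_J\cap U_K$ implies $g=\rho(g)\in U_{J\cap K}$. The other inclusion is clear.
\end{proof}

\section{Main theorem}\label{sec:main}

We keep the notation of Theorem~\ref{thm:A}. Put $G_j=\phi(U_j)$ and $G_J=\langle G_j\mid j\in J\rangle$ for $J\subseteq I$, so that $G_I=G$ and $H_i=G_{I\setminus\{i\}}$. Hypothesis (b) and Lemma~\ref{lem:intersection} give $G_J\cap G_K=G_{J\cap K}$, and hence
\begin{equation}\label{eq:GJ}
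G_J=\bigcap_{i\notin J}H_i\qquad(J\subseteq I),
\end{equation}
where the empty intersection is $G$. Every face of $X$ is a translate of a face $\sigma_J=\{H_i\mid i\notin J\}$, whose link has dimension $|J|-1$. By \eqref{eq:GJ}, we have $\sigma_J\subseteq c(g)$ if and only if $g\in G_J$.

\subsection{Connectivity of the links}

Let $|J|\geq2$. The maximal faces of the link of $\sigma_J$ are the sets $c(g)\setminus\sigma_J$ with $g\in G_J$. If $j\in J$ and $h\in G_j$, then $c(g)$ and $c(gh)$ differ in at most one vertex, so the corresponding faces of the link meet. Since the $G_j$ with $j\in J$ generate $G_J$, the link is connected. This proves (1).

\subsection{Bounded degree and symmetries}

The vertex $gH_i$ lies only in the maximal faces $c(gh)$ with $h\in H_i$. By (C2), their number is at most $q^{n_i}$, where $n_i=|\Phi^+_{I\setminus\{i\}}|$. This proves (2) with $\Delta=\max_i q^{n_i}$. The stabilizer of $c(1)$ is $\bigcap_iH_i=G_\varnothing=1$, which proves (4).

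\subsection{Link expansion}

Let $J=\{i,j\}$ with $i\neq j$. By \eqref{eq:GJ} we have $G_J\cap H_i=G_j$ and $G_J\cap H_j=G_i$. So the link of $\sigma_J$ is the graph $\CC(G_J;G_i,G_j)$, which by hypothesis (a) is isomorphic to $\CC(U_J;U_i,U_j)$.

Put $m=A_{ij}A_{ji}$. If $m=0$, then $U_J=U_i\times U_j$, the graph is complete bipartite, and $\lambda_2=0$. If $m\geq1$, we use the rank two notation of Section~\ref{sec:roots} and write $V=V_J=U(\Phi^+)$. The link is a connected component of the $q$-regular bipartite graph
\[
\Gamma=\CC(V;U_\alpha,U_\beta),
\]
so its spectrum is part of that of $\Gamma$. Statement (3) is therefore a consequence of the next result.

\begin{proposition}\label{prop:link}
We have $\lambda_2(\Gamma)\leq\sqrt{m/q}$.
\end{proposition}

For a subgroup $H\leq V$, let $E_H$ be the orthogonal projection on $\ell^2(V)$ given by
\[
(E_Hf)(g)=\frac1{|H|}\sum_{h\in H}f(gh),
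\]
and abbreviate $E_{U_\delta}$ to $E_\delta$. Let $W$ be the space of complex functions on $V$ that are right $U_\beta$-invariant and sum to zero. On $W$, two steps of the random walk on $\Gamma$ act as $E_\beta E_\alpha=E_\beta E_\alpha E_\beta$. We study instead the operator
\[
T=q\,E_\beta E_\alpha+E_{\alpha+\beta}.
\]
It preserves $W$, because $U_{\alpha+\beta}$ commutes with $U_\beta$ by (C1). It is self-adjoint on $W$ and commutes with left translations. Let $\theta$ be its largest eigenvalue on $W$, and let $W_\theta$ be the eigenspace. Fix a non-trivial character $\psi$ of $(k,+)$, and recall that every character of $k^n$ is the composite of a linear form with $\psi$.

The first lemma is the reason for adding the term $E_{\alpha+\beta}$.

\begin{lemma}\label{lem:centre}
The space $W_\theta$ contains a non-zero function that is left $Z$-invariant.
\end{lemma}

\begin{proof}
We may assume that $m=3$. Let $R=U(\Phi^+\setminus\{\beta\})$. Since $V=R\rtimes U_\beta$, restriction identifies $W$ with the space of functions on $R$ that sum to zero.

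Let $\ell\in\SL_2(k)$ act by conjugation, $g\mapsto{}^\ell g$, through the homomorphism (C3) for the root $\beta$. This action preserves $R$ by (C1), because the roots of $R$ are those with positive $\alpha$-coefficient. The subgroup $D$ of lower triangular matrices preserves $U_\alpha$, by (C1) and (C3). The cosets $\ell D$ are represented by the matrices $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $w$, which take $U_\alpha$ to $y_0(s)U_\alpha y_0(-s)$ and $U_{\alpha+\beta}$ respectively. For $f\in W$ we have $f(g\,y_0(s)x_\alpha(t))=f(g\,y_0(s)x_\alpha(t)y_0(-s))$. Therefore, as an operator on functions on $R$,
\[
T=\sum_{\ell D\in\SL_2(k)/D}E_{\,{}^\ell U_\alpha}.
\]
The action of $\SL_2(k)$ permutes the terms of this sum. So $W_\theta$ is stable under the maps $f\mapsto f^\ell$, where $f^\ell(g)=f({}^\ell g)$.

Now consider the plane $Y=U_{\beta+3\alpha}Z\cong k^2$ in $R$. Each line through its origin has the form ${}^\ell Z$. Indeed, $w$ takes $Z$ to $U_{\beta+3\alpha}$, and by (C4), conjugation by $y_0(s)$ takes $U_{\beta+3\alpha}$ to the line of slope $\pm s$. Since $Y$ is abelian, there is a non-zero $f\in W_\theta$ on which the left translations by $Y$ act through a character. This character is trivial on some line ${}^\ell Z$. Then $f^\ell\in W_\theta$ is left $Z$-invariant.
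\end{proof}

\begin{lemma}\label{lem:roots}
We have $\theta\leq m$.
\end{lemma}

\begin{proof}
Let $N=U(\Phi^+\setminus\{\alpha\})$. By (C1) and (C2), $V=N\rtimes U_\alpha$ and $N/Z\cong k^{m+1}$. The left $Z$-invariant functions in $W_\theta$ form a representation of this abelian group, and it is non-zero by Lemma~\ref{lem:centre}. So there are a non-zero $f\in W_\theta$ and a character $\chi$ of $N/Z$ with $f(ng)=\chi(n)f(g)$ for all $n\in N$ and $g\in V$. Write $\chi(y_r(s))=\psi(c_rs)$, and define a polynomial $P$ over $k$ and a non-zero function $F$ on $k$ by
\[
P(t)=c_0+c_1t+\dots+c_mt^m,\qquad F(t)=f(x_\alpha(t)).
\]
By (C4), for all $s,t,u\in k$,
\begin{equation}\label{eq:phases}
\begin{aligned}
f\big(x_\alpha(t)y_0(s)x_\alpha(u)\big)&=\psi(sP(t))\,F(t+u),\\
f\big(x_\alpha(t)y_1(s)\big)&=\psi(sP'(t))\,F(t).
\end{aligned}
\end{equation}
Taking $u=0$ and using right $U_\beta$-invariance, we see that $F$ is supported on the roots of $P$. If $t$ is a root, then by \eqref{eq:phases} the equation $Tf=\theta f$, evaluated at $x_\alpha(t)$, reads
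\[
\theta F(t)=\sum_{u\in k}F(u)+\begin{cases}F(t)&\text{if }P'(t)=0,\\0&\text{otherwise.}\end{cases}
\]
Choose $t$ with $|F(t)|$ maximal. If $P$ is the zero polynomial, then $\chi$ is trivial, so $\sum_uF(u)=0$ because $f$ sums to zero, and $\theta=1\leq m$. Otherwise $\theta$ is at most the number of distinct roots of $P$, plus one if $t$ is a multiple root. This is at most $\deg P\leq m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:link}]
We may assume that $\lambda=\lambda_2(\Gamma)>0$. Take an eigenfunction for $\lambda$ that is orthogonal to the constants. It is also orthogonal to the function equal to $\pm1$ on the two sides of $\Gamma$, which has eigenvalue $-1$. So its restriction to $V/U_\beta$ is an element $f$ of $W$. We have $f\neq0$ since $\lambda\neq0$, and $E_\beta E_\alpha f=\lambda^2f$. As $E_{\alpha+\beta}$ is a projection,
\[
q\lambda^2\|f\|^2\leq\langle Tf,f\rangle\leq\theta\|f\|^2\leq m\|f\|^2 .\qedhere
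\]
\end{proof}

This establishes (3). The last assertion of Theorem~\ref{thm:A} follows from (1), (3) and Theorem~\ref{thm:trickle}, so the proof is complete.

\begin{remark}
The value of $\gamma$ is exact for every prime power $q\geq4$. In that case Proposition~\ref{prop:link} shows that $\Gamma$ is connected, so it is the whole link. Choose $\chi$ so that $P$ has $m$ distinct roots in $k$. Let $F$ be their indicator function, and put $f(n\,x_\alpha(t))=\chi(n)F(t)$. By (C4), $f$ lies in $W$ and satisfies $qE_\beta E_\alpha f=mf$. Hence $\lambda_2(\Gamma)=\sqrt{m/q}$.
\end{remark}

\section{Comparison with earlier proofs}\label{sec:comparison}

The statement of Theorem~\ref{thm:A} and the overall plan, namely to identify the links and then trickle down, are those of \cite{GV}, following \cite{KO}. The existence of infinitely many quotients satisfying (a) and (b) is a separate result, proved in \cite[Sections 3.3 and 5]{GV}, which we do not revisit.

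Lemma~\ref{lem:intersection} is the retraction argument familiar from graph products of groups. It takes the place of the twin building argument in \cite[Lemma 3.7 and Proposition 3.9]{GV}. Proposition~\ref{prop:link} takes the place of three ingredients of \cite[Sections 3.2 and 4.3]{GV}: the description of a link as the part of a spherical building opposite a chamber, the spectra of the three buildings of rank two, and the comparison of eigenvalues with those of an induced subgraph.

Counting roots of polynomials to bound eigenvalues is a known method when $N$ is abelian. It is the method of O'Donnell and Pratt \cite{OP} in types $A_2$ and $B_2$, and of Cioab\u{a}, Lazebnik and Li \cite{CLL} for Wenger graphs, which are the quotients $Z\backslash\Gamma$. In the language of angles between subgroups, types $A_2$ and $B_2$ over prime fields are treated in \cite{EJ} and \cite{CCKW}, and groups closely related to $V/Z$ are treated in \cite{CK}. For $m=3$, the graph $Z\backslash\Gamma$ only accounts for the eigenfunctions on which $Z$ acts trivially.

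Completing a family of $q$ conjugate subgroups to one indexed by the projective line also occurs in the work of Yang, Cai, Zhang and Sun \cite{YCZS} on the graphs $D(k,q)$. They use it to embed their graph in a quotient of a Bruhat--Tits tree and appeal to Drinfeld's theorem. What appears to be new here is the pair of observations in Lemmas~\ref{lem:centre} and~\ref{lem:roots}. The symmetry of the completed operator makes the non-trivial characters of $Z$ unnecessary. The added term does not weaken the bound, since it only detects multiple roots.

\begin{thebibliography}{CCKW22}

\bibitem[Car89]{Car} R.~W. Carter, \emph{Simple groups of Lie type}, Wiley Classics Library, Wiley, 1989.

\bibitem[CCKW22]{CCKW} P.-E. Caprace, M.~Conder, M.~Kaluba and S.~Witzel, Hyperbolic generalized triangle groups, property (T) and finite simple quotients, \emph{J. Lond. Math. Soc.} 106 (2022); arXiv:2011.09276.

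\bibitem[CK22]{CK} P.-E. Caprace and M.~Kassabov, Tame automorphism groups of polynomial rings with property (T) and infinitely many alternating group quotients, arXiv:2210.00730.

\bibitem[CLL14]{CLL} S.~M. Cioab\u{a}, F.~Lazebnik and W.~Li, On the spectrum of Wenger graphs, \emph{J. Combin. Theory Ser. B} 107 (2014), 132--139.

\bibitem[EJ10]{EJ} M.~Ershov and A.~Jaikin-Zapirain, Property (T) for noncommutative universal lattices, \emph{Invent. Math.} 179 (2010), 303--347.

\bibitem[Gar73]{Gar} H.~Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, \emph{Ann. of Math.} 97 (1973), 375--423.

\bibitem[GV25]{GV} L.~Grave de Peralta and I.~Valentiner-Branth, High-dimensional expanders from Kac--Moody--Steinberg groups, \emph{European J. Combin.} 126 (2025). Numbering refers to the arXiv version dated January 31, 2025.

\bibitem[HS24]{HS} P.~Harsha and R.~Saptharishi, On the elementary construction of high-dimensional expanders by Kaufman and Oppenheim, \emph{Theory of Computing} 20(5) (2024), 1--22.

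\bibitem[KO18]{KO} T.~Kaufman and I.~Oppenheim, Construction of new local spectral high dimensional expanders, \emph{Proc. STOC 2018}, 773--786.

\bibitem[LSV05]{LSV} A.~Lubotzky, B.~Samuels and U.~Vishne, Explicit constructions of Ramanujan complexes of type $\tilde A_d$, \emph{European J. Combin.} 26 (2005), 965--993.

\bibitem[Lub18]{Lub} A.~Lubotzky, High dimensional expanders, \emph{Proc. ICM 2018}, Vol.~1, 705--730.

\bibitem[Mar18]{Mar} T.~Marquis, \emph{An introduction to Kac--Moody groups over fields}, European Mathematical Society, 2018.

\bibitem[OP22]{OP} R.~O'Donnell and K.~Pratt, High-dimensional expanders from Chevalley groups, \emph{Proc. CCC 2022}, Article 18; arXiv:2203.03705.

\bibitem[Opp18]{Opp} I.~Oppenheim, Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps, \emph{Discrete Comput. Geom.} 59 (2018), 293--330.

\bibitem[Ste16]{Ste} R.~Steinberg, \emph{Lectures on Chevalley groups}, University Lecture Series 66, American Mathematical Society, 2016.

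\bibitem[YCZS26]{YCZS} F.~Yang, H.~Cai, C.~Zhang and Q.~Sun, A proof of Ustimenko's eigenvalue conjecture for the graphs $D(k,q)$ via Bruhat--Tits quotients, arXiv:2612.41063.

\end{thebibliography}

\end{document}
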